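\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\poly}{poly}

\title{Optimal Approximation of the Largest Root and\\ Optimal Rounding of Interlacing Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The top $k$ coefficients of a degree $n$ polynomial with nonnegative roots determine its largest root up to a factor. We prove that the best such factor is
$\cosh^2\big((\log(4(n-k))+o(1))/2k\big)$
as $n-k\to\infty$, uniformly in $k$; the error term is bounded for all $1\le k<n$. We also give a polynomial time algorithm that attains the best factor to within $1+\eps$. This closes the gap between the bounds of Anari, Oveis Gharan, Saberi, and Srivastava.

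The same authors rounded interlacing families of depth $m$ in time $2^{\tilde O(m^{1/3})}$, given an oracle for the top coefficients. We reduce the exponent $1/3$ to $1/4$ for deterministic algorithms and to $1/5$ for randomized ones, and show that both exponents are optimal in the oracle model.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\chi_\mu(x)=\prod_i(x-\mu_i)=x^n+c_1x^{n-1}+\dots+c_n$, where $\mu\in\R_+^n$ is unknown. Fix $1\le k<n$ and suppose that only $c_1,\dots,c_k$ are given. Two vectors that share these coefficients cannot be told apart. Hence no estimate of $\mu_{\max}$ has a worst-case factor below
\[
\alpha^*_{k,n}:=\sup\Big\{\frac{\nu_{\max}}{\mu_{\max}}:\ \mu,\nu\in\R_+^n\setminus\{0\},\ \chi_\mu\text{ and }\chi_\nu\text{ have the same }c_1,\dots,c_k\Big\}.
\]

\begin{problem}\label{prob}
What is $\alpha^*_{k,n}$, and can an efficient algorithm attain it?
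\end{problem}

This question comes from Anari, Oveis Gharan, Saberi, and Srivastava \cite{AOSS18}, whose bounds are the best that we know of. For $k\le\log n$ they placed $\alpha^*_{k,n}$ between $n^{\Omega(1/k)}$ and $n^{1/k}$. For fixed $k$ they obtained $\Omega(n^{1/k})$ assuming Erd\H{o}s's girth conjecture. For $k>\log n$ they proved
\[
1+\Omega\Big(\frac{\log(2n/k)}{k}\Big)^2\le\alpha^*_{k,n}\le1+O\Big(\frac{\log n}{k}\Big)^2 .
\]
We answer Problem~\ref{prob} in the whole range of $k$.

\paragraph{An Algorithm with the Optimal Factor.}
Theorem~\ref{thm:alg} attains $(1+\eps)\alpha^*_{k,n}$ in time polynomial in $k$, $1/\eps$ and the input length. When $k$ is comparable to $n$, the algorithm fills in the missing coefficients so as to obtain a real-rooted polynomial.

\paragraph{Matching Upper and Lower Bounds.}
Let $T_k$ be the Chebyshev polynomial and $d=n-k$. Theorem~\ref{thm:value} states that
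\[
2d+1\ \le\ T_k(2\alpha^*_{k,n}-1)\ \le\ \min\big\{2n-1,\ 2d+O(\sqrt{d\log 2d})\big\}.
\]
For fixed $k$ this gives $\alpha^*_{k,n}\sim\frac14(4n)^{1/k}$ with no conjecture. For $k\ge\log 2d$ it gives
\[
\alpha^*_{k,n}=1+\Theta\Big(\frac{\log(2(n-k))}{k}\Big)^2 .
\]
So neither earlier bound has the right order everywhere. The lower bound misses a factor $\log^2n$ at $k=n/2$, and the upper bound misses the same factor at $k=n-1$.

\subsection{Motivation and Applications}

The method of interlacing families \cite{MSS15a,MSS15b} arranges real-rooted polynomials in a tree and shows that some leaf has largest root at most that of the sum of all leaves. In its applications, the top $k$ coefficients at a node can be computed in time $2^{\tilde O(k)}$. Using only this, \cite{AOSS18} found a nearly optimal leaf in time $2^{\tilde O(m^{1/3})}$, where $m$ is the depth. They raised the possibility of a quasipolynomial algorithm.

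\paragraph{Faster Rounding.}
Let $n$ be the degree and $s=\min(m,n)$. Theorem~\ref{thm:round} gives deterministic time $2^{\tilde O(s^{1/4})}$ and expected time $2^{\tilde O(s^{1/5})}$. In place of the largest root we track the barrier function $f'/f$ of \cite{BSS12}, at a point far enough from the roots that few coefficients determine it.

\paragraph{Lower Bounds for Rounding.}
Theorem~\ref{thm:query} shows that neither exponent can be improved with the oracle alone. In particular, there is no quasipolynomial algorithm of this kind.

\paragraph{Related Work.}
Polynomial time algorithms are now known for the Kadison--Singer problem, with larger constants than in the existence proofs \cite{EJ26,Kat26,SY26}, and for Ramanujan $2$-lifts of bipartite graphs \cite{JSS26,Xu26}. They work with the underlying matrices and do not round a general interlacing family.

Our proofs draw on several known ideas. The Chebyshev test is from \cite{AOSS18}, as is the use of $T_k\pm1$ as an indistinguishable pair. Counting distinct coordinates at an extremum of power sums, and fixing one coefficient at a time, go back to Arnol'd and Kostov \cite{Arn86,Kos89}. Our pivoting rule reflects the cyclic polytope structure of the Vandermonde map \cite{ABDR23}. The extremal pairs are real instances of Davenport--Zannier pairs \cite{PZ14}, and the weights $v_j$ below are those of optimal extrapolation \cite{HL64}. The restarts in our randomized algorithm are in the spirit of \cite{AV94}.

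\paragraph{Discussion.}
For bounded $n-k$ our formula gives $\alpha^*_{k,n}-1$ only up to a constant factor, although the algorithm remains optimal to within $1+\eps$. The rounding bounds match up to polylogarithmic factors in the exponent. The hard families are artificial, so they do not exclude faster algorithms for families with more structure.

\section{Preliminaries}

Logarithms are natural, and $C$ denotes a sufficiently large absolute constant. By Newton's identities, $c_1,\dots,c_k$ and the power sums $p_j(\mu)=\sum_i\mu_i^j$, $j\le k$, determine each other in polynomial time. So $c_1,\dots,c_k$ give us $\sum_ig(\mu_i)$ for every polynomial $g$ of degree at most $k$.

\paragraph{Chebyshev Polynomials.}
Let $T_k^*(x)=T_k(2x-1)$. We use the following standard properties. On $[0,1]$ we have $|T_k^*|\le1$, and $T_k^*(\xi_j)=(-1)^{k-j}$ at $\xi_j=\sin^2(j\pi/2k)$, $0\le j\le k$. On $[1,\infty)$ the polynomial is increasing, with
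\[
T_k^*(\cosh^2\theta)=\cosh(2k\theta),\qquad T_k^*(1+x)\ge\tfrac12(1+2\sqrt x)^k .
\]
As its roots lie in $[0,1]$, we also have $T_k^*(cx)\ge c\,T_k^*(x)$ for $c,x\ge1$. The next fact follows from $T_k^*\ge-1$ on $\R_+$.

\begin{fact}[Chebyshev test]\label{fact:test}
The inequality $\sum_iT_k^*(\mu_i/t)\le n$ holds if $\mu_{\max}\le t$. Whenever it holds, $T_k^*(\mu_{\max}/t)\le2n-1$.
\end{fact}

\paragraph{Sign Changes.}
The \emph{tail function} of a finitely supported signed measure $\sigma$ of total mass zero is $N(t)=\sigma((t,\infty))$. It satisfies $\int g\,d\sigma=\int g'(t)N(t)\,dt$.

\begin{fact}\label{fact:sign}
Let $N$ be a nonzero compactly supported step function, or a nonzero finitely supported signed measure, that is orthogonal to all polynomials of degree less than $j$. Then $N$ changes sign at least $j$ times. If moreover $\int Nt^j\ne0$, then $N$ has alternating signs at some $j+1$ points, the last sign being that of $\int Nt^j$.
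\end{fact}

\paragraph{Separating the Roots.}
For monic $p,r$ of degree $n$ let $p\boxplus r=\frac1{n!}\sum_{i=0}^np^{(i)}(x)\,r^{(n-i)}(0)$. This polynomial is monic, and its top $k$ coefficients depend only on those of $p$ and $r$.

\begin{fact}\label{fact:smooth}
Let $p$ have real roots $\mu_1\le\dots\le\mu_n$ and let $r=\prod_{i=1}^n(x-i\kappa)$ with $\kappa>0$. Then $p\boxplus r$ has real roots $\tilde\mu_i$ with $\mu_i+\kappa\le\tilde\mu_i\le\mu_i+n\kappa$ and $\tilde\mu_{i+1}-\tilde\mu_i\ge\kappa$.
\end{fact}

Facts~\ref{fact:sign} and~\ref{fact:smooth} are classical; Appendix~\ref{app} has proofs.

\section{Approximation of the Largest Root}

Throughout this section $1\le k<n$, $d=n-k$ and $\alpha^*=\alpha^*_{k,n}$.

\begin{theorem}\label{thm:alg}
Given $n$, a rational $\eps\in(0,1)$, and rational top coefficients $c_1,\dots,c_k$ of $\chi_\mu$ for some $\mu\in\R_+^n$, a deterministic algorithm finds $t$ with
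\[ t\le\mu_{\max}\le(1+\eps)\,\alpha^*\,t \]
in time polynomial in $k$, $1/\eps$ and the bit length of the input.
\end{theorem}

\begin{theorem}\label{thm:value}
We have $2d+1\le T_k^*(\alpha^*)\le\min\{2n-1,\ 2d+O(\sqrt{d\log2d})\}$, with an absolute implied constant.
\end{theorem}

Inverting $T_k^*$ gives an explicit form.

\begin{corollary}
For all $1\le k<n$,
\[
\alpha^*_{k,n}=\cosh^2\Big(\frac{\log(4d)+E}{2k}\Big),\qquad 0\le E=O\Big(\sqrt{\frac{\log 2d}{d}}\Big).
\]
\end{corollary}

\subsection{Proof of Theorem \ref{thm:alg}: An Algorithm with the Optimal Factor}\label{sec:alg}

If $x_1\le\dots\le x_n$ are the roots of a polynomial and lie in $[0,1]$, put $x_0=0$ and $x_{n+1}=1$. For $0\le i\le n$, \emph{gap $i$} is $x_{i+1}-x_i$. We first deduce the theorem from the following lemma.

\begin{lemma}[Completion]\label{lem:complete}
Given $n$ and rationals $\gamma>0$, $c_1,\dots,c_k$, an algorithm running in time polynomial in $n$, $1/\gamma$ and the input length either fails or outputs a monic polynomial of degree $n$ with these top coefficients and all roots in $[0,1]$. It does not fail if some such polynomial $Q$ has all gaps at least $4\gamma$.
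\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Assume $\mu\ne0$. It suffices to have a test that accepts $t$ when $\mu_{\max}\le t$, and accepts only if $\mu_{\max}\le(1+\eps)\alpha^*t$. Indeed, try $t=p_1(\mu)(1+\eps)^{-i}$ for $i=0,1,\dots$ and return the first rejected value. It satisfies $t<\mu_{\max}\le(1+\eps)^2\alpha^*t$, which is enough after adjusting $\eps$. There are $O(\eps^{-1}\log n)$ trials, because $p_1(\mu)\le n\mu_{\max}$ and $\alpha^*\le n$. By scaling, we describe the test for $t=1$.

If $n\ge2k/\eps$, use the Chebyshev test. By the lower bound of Theorem~\ref{thm:value},
\[ T_k^*((1+\eps)\alpha^*)\ge(1+\eps)(2d+1)\ge2n, \]
so acceptance implies $\mu_{\max}\le(1+\eps)\alpha^*$.

If $n<2k/\eps$, apply Fact~\ref{fact:smooth} to $\chi_\mu$ with $\kappa=\eps/(n+1)$. We know the top $k$ coefficients of the resulting $\chi_{\tilde\mu}$. Run Lemma~\ref{lem:complete} on them, rescaled to the interval $[0,1+\eps]$ and with required gap $\kappa$, and accept if it succeeds. If $\mu_{\max}\le1$, then $\chi_{\tilde\mu}$ serves as $Q$. Conversely, success gives $\mu_{\max}\le\tilde\mu_{\max}\le(1+\eps)\alpha^*$ by the definition of $\alpha^*$.
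\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:complete}]
We run the procedure below with a polynomial time limit and check its output by Sturm's theorem. So we may assume that $Q$ exists. We argue in exact arithmetic and treat precision last.

Start from the monic $P$ whose gaps all equal $1/(n+1)$, which is at least $4\gamma$. Stage $j=1,\dots,k$ sets the $j$-th coefficient $c_j(P)$ to $c_j$ and leaves the earlier ones unchanged. Let $\varsigma$ be the sign of $c_j(P)-c_j$ at the start of the stage; if it is zero, skip the stage.

\emph{The direction.} We keep $j+1$ \emph{active} gaps $i_0<\dots<i_j$, initially $0,\dots,j$. For $1\le r\le j$, give the roots $x_i$ with $i_{r-1}<i\le i_r$ a common velocity $v_i=u_r$. Give all other roots velocity zero. Choose $u\neq0$ with
\begin{equation}\label{eq:vel}
\sum_iv_ix_i^l=0\qquad(0\le l\le j-2).
\end{equation}
By Fact~\ref{fact:sign}, the $u_r$ are nonzero and alternate in sign. Normalize so that $\max_r|u_r|=1$ and $u_j$ has sign $\varsigma$. Inactive gaps then have velocity zero. Gap $i_r$ decreases if $\varsigma(-1)^{j-r}=1$, in which case we call the rank $r$ and its gap \emph{shrinking}, and it increases otherwise. The shrinking gaps decrease at total rate $\sum_r|u_r|\ge1$.

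\emph{The procedure.} Let $\eta=\gamma^2/(Cn^4)$ and repeat the following.
\begin{enumerate}
\item \emph{Pivot.} If a shrinking gap is at most $2\gamma$, deactivate it and activate the first inactive gap to its right. Fail if there is none.
\item \emph{Step.} Otherwise replace $P$ by $P-\eta\sum_iv_iP/(x-x_i)$. If this would bring $c_j(P)$ to or past $c_j$, shorten the step to hit $c_j$ exactly and end the stage.
\end{enumerate}
By \eqref{eq:vel}, $\sum_iv_i/(x-x_i)=O(x^{-j})$ at infinity. So a step preserves $c_1(P),\dots,c_{j-1}(P)$ exactly.

\emph{Errors and running time.} Suppose that all gaps are at least $\gamma$. Near $x_i$, the new roots solve
\[
(x-x_i)\Big(1-\eta\sum_{l\ne i}\frac{v_l}{x-x_l}\Big)=\eta v_i .
\]
For $|x-x_i|\le2\eta$ the left side is within $4n\eta^2/\gamma$ of $x-x_i$. By the intermediate value theorem, the $i$-th new root is $x_i+\eta v_i+O(n\eta^2/\gamma)$.

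A full step therefore reduces the sum of the shrinking gaps by at least $\eta/2$, so there are $O(1/\eta)$ steps between pivots. A pivot increases $\sum_ri_r$, so a stage has $O(n^2)$ pivots. There are thus $O(n^3/\eta)$ steps in all, and the errors in any one gap add up to $O(n^4\eta/\gamma)\le\gamma/2$. Apart from errors, a gap decreases only when it exceeds $2\gamma$, and then by at most $2\eta$. By induction all gaps stay at least $\gamma$. Also, a deactivated gap stays below $3\gamma$ for as long as it is inactive.

\emph{No pivot fails.} The following hold initially in each stage, and pivots preserve them:
\begin{itemize}
\item[(i)] $i_{r+1}=i_r+1$ for each shrinking $r<j$, and $i_0=0$ if rank $0$ is not shrinking;
\item[(ii)] every inactive gap to the left of $i_j$ has been deactivated in this stage.
\end{itemize}
Indeed, a pivot shifts a run of consecutive active gaps one place to the right. The run starts at a shrinking rank, and ends at a nonshrinking rank or at $j$.

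Suppose that a pivot fails at rank $r^*$. Then $i_{r^*}=n-(j-r^*)$. By (ii), every gap of $P$ outside $S=\{i_r:r\ne r^*\}$ is smaller than the corresponding gap of $Q$. Let $z_i$ be the roots of $Q$ in increasing order, and put $b_i=z_i-x_i$ and $b_0=b_{n+1}=0$. Then $b_{l+1}-b_l>0$ for $l\notin S$.

Let $N$ be the tail function of $\sum_i(\delta_{z_i}-\delta_{x_i})$. By Newton's identities it is orthogonal to polynomials of degree less than $j-1$, and $\int Nt^{j-1}=c_j(P)-c_j$ has sign $\varsigma$. Each $t$ with $N(t)\ne0$ lies between $x_i$ and $z_i$ for some $i$ such that $b_i$ has the sign of $N(t)$. So by Fact~\ref{fact:sign}, $(b_i)$ has a subsequence of length $j$ whose signs alternate and end with $\varsigma$. Since $b_0=b_{n+1}=0$, there are $0\le l_0<\dots<l_j\le n$ such that $b_{l_r+1}-b_{l_r}$ has sign $-\varsigma(-1)^{j-r}$. Hence $l_r\in S$ for all shrinking $r$.

By (i), the first shrinking rank satisfies $l_r\ge i_r$. If $l_r\ge i_r$ for a shrinking $r\le j-2$, then $l_{r+2}\ge i_r+2>i_{r+1}$, and so $l_{r+2}\ge i_{r+2}$. Thus $l_{r^*}\ge i_{r^*}$, and the inequality is strict because $i_{r^*}\notin S$. This gives $l_j>n$, a contradiction.

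\emph{Precision.} Keep $P$ rational. Before each step, compute $B$-bit approximations $\tilde x_i$ of its roots. Use them in the gap comparisons, in \eqref{eq:vel}, and in the correction term, with $\prod_i(x-\tilde x_i)$ in place of $P$ in that term. The sign pattern of $u$ and the degree of the correction are then exactly as above. Round the coefficients that are not yet fixed to $B$ bits whenever they are recomputed. Each step then differs from an exact step at $\prod_i(x-\tilde x_i)$ by $2^{O(n)-B}$ per coefficient. A monic polynomial with $\gamma/2$-separated real roots has modulus at least $\eta^{2n}$ at distance $\eta^2$ from a root. So a suitable $B=O(n\log(1/\eta))$ adds only $O(\eta^2)$ to the error per step.
\end{proof}

\subsection{Proof of Theorem \ref{thm:value}: The Lower Bound}

Given nodes $0=x_0<\dots<x_k=1$ and $a>1$, put
\begin{equation}\label{eq:w}
w_j=\prod_{i\ne j}\frac{a-x_i}{|x_j-x_i|},\qquad \sigma=\delta_a-\sum_{j=0}^k(-1)^{k-j}w_j\,\delta_{x_j}.
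\end{equation}
By Lagrange interpolation, $\sigma$ is the unique signed measure on these points that has mass $1$ at $a$ and annihilates all polynomials of degree at most $k$. Its tail function equals $1$ on $(1,a)$ and has $k$ sign changes by Fact~\ref{fact:sign}. So it equals $(-1)^{k+1-i}h_i$ on $(x_{i-1},x_i)$, for some \emph{heights} $h_1,\dots,h_k>0$. With $h_0=0$ and $h_{k+1}=1$,
\begin{equation}\label{eq:h}
w_j=h_j+h_{j+1},\qquad\sum_jw_j=1+2\sum_{i=1}^kh_i .
\end{equation}
Integrating $T_k^*$ against $\sigma$ gives
\begin{equation}\label{eq:min}
\sum_jw_j\ge T_k^*(a),\qquad\text{with equality for the nodes }x_j=\xi_j .
\end{equation}
If the heights are integers, then $\sigma$ is the difference of two multisets of size $1+\sum_{i\le k}h_i$. The next lemma lets us round the heights up at no loss in $a$.

\begin{lemma}\label{lem:raise}
Suppose that some nodes and some $a>1$ have heights $h_i$, and let $H_i\ge h_i$ for $1\le i\le k$. Then some nodes and some $a'\ge a$ have heights $H_i$.
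\end{lemma}

\begin{proof}
Consider all choices of $0=x_0\le\dots\le x_k=1\le a'$ and $0\le h_i'\le H_i$ for which
\[
N=\mathbf 1_{(1,a')}+\sum_{i=1}^k(-1)^{k+1-i}h_i'\,\mathbf 1_{(x_{i-1},x_i)}
\]
is orthogonal to all polynomials of degree less than $k$. They form a compact set, since $\int N=0$ bounds $a'$. Take one that maximizes $a'$, so that $a'\ge a>1$. As $N$ has $k$ sign changes, the nodes are distinct and all $h_i'>0$.

Suppose that $h_i'<H_i$. The Jacobian of $(\int Nt^l)_{0\le l<k}$ in the variables $x_1,\dots,x_{k-1},a'$ is a Vandermonde matrix with its columns scaled by nonzero jumps of $N$. By the implicit function theorem we can increase $h_i'$ and adjust these variables to keep orthogonality. Differentiate $\int Ng=0$, where $g(t)=\prod_{j=1}^{k-1}(t-x_j)$ is fixed at the original nodes:
\[
g(a')\,\frac{da'}{dh_i'}=(-1)^{k-i}\int_{x_{i-1}}^{x_i}g(t)\,dt .
\]
On $(x_{i-1},x_i)$ the sign of $g$ is $(-1)^{k-i}$, and $g(a')>0$. So $a'$ increases, contrary to maximality.
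\end{proof}

Now choose $a>1$ with $T_k^*(a)=2d+1$, and take the nodes $\xi_j$. By \eqref{eq:h} and \eqref{eq:min}, the heights sum to $d$. Hence $H_i=\lceil h_i\rceil$ satisfies $\sum_iH_i<d+k=n$. Lemma~\ref{lem:raise} gives two multisets of nonnegative numbers, each of size $1+\sum_iH_i\le n$, with the same first $k$ power sums. Their maxima are $1$ and $a'\ge a$. Padding both with zeros shows that $\alpha^*\ge a$. \qed

\subsection{Proof of Theorem \ref{thm:value}: The Upper Bound}

Put $a=\alpha^*>1$ and $\tau=T_k^*(a)$. Fact~\ref{fact:test} gives $\tau\le2n-1$. To gain a further $2k$, we show that an extremal pair has at least two roots at each node other than $0$. The Chebyshev weights, in contrast, are concentrated near $1$.

\begin{claim}\label{cl:ext}
There are nodes whose weights \eqref{eq:w} at $a$ satisfy $\sum_jw_j\le2n-1$ and $w_j\ge2$ for $1\le j\le k$.
\end{claim}

\begin{proof}
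Maximize $\nu_1$ over the compact set of $(\mu,\nu)\in[0,1]^n\times\R_+^n$ with equal first $k$ power sums. The maximum is $a$. At a maximizer, the other $2n-1$ coordinates take at most $k-1$ distinct values outside $\{0,1\}$. Otherwise $k$ of them could move freely with nonsingular Jacobian, and the implicit function theorem would let us increase $\nu_1$.

The measure $\sigma=\sum_i(\delta_{\nu_i}-\delta_{\mu_i})$ is nonzero, so by Fact~\ref{fact:sign} it has at least $k+2$ atoms. Its atoms are therefore exactly $0$, $1$, $a$ and $k-1$ other values, their signs alternate, and the mass at $a$ is $1$. The largest atom is $a$. The second largest has negative mass, so it is a coordinate of $\mu$ and must be $1$. Thus $\sigma$ has the form \eqref{eq:w}. Its heights are positive integers and its total variation is at most $2n$. The claim follows from \eqref{eq:h}.
\end{proof}

Let $v_j$ be the weights of the nodes $\xi_j$ at $a$, so that $\sum_jv_j=\tau$.

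\begin{claim}\label{cl:ent}
The weights of any nodes at $a$ satisfy $\sum_jv_j\log(w_j/v_j)\ge0$.
\end{claim}

\begin{proof}
In the coordinates $z_i=\log(a-x_i)$, the admissible nodes form a convex set, and
\[ \log w_j=-\sum_{i\ne j}\log|1-e^{z_j-z_i}| . \]
This is convex, since $-\log|1-e^u|$ has second derivative $e^u/(1-e^u)^2>0$ for $u\ne0$. At the nodes $\xi_j$, the gradient of $\sum_jv_j\log w_j$ in $z_1,\dots,z_{k-1}$ equals that of $\sum_jw_j$, which vanishes by \eqref{eq:min}. So these nodes minimize $\sum_jv_j\log w_j$.
\end{proof}

Define the nondecreasing function $\rho(v)=v\log(2e/v)$ for $0<v<2$, and $\rho(v)=2$ for $v\ge2$. For $w\ge2$ we have
\[ v\log(w/v)\le w-2-v+\rho(v). \]
For $v\ge2$ this is $\log x\le x-1$, and for $v<2$ it follows from $v\log(w/2)\le w-2$. Apply it for $j\ge1$, and use $v_0\log(w_0/v_0)\le w_0-v_0$. The two claims then give
\begin{equation}\label{eq:rho}
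\tau\le2d-1+\sum_{j=1}^k\rho(v_j).
\end{equation}

Write $2a-1=\cosh\theta$ and $L=k\theta$. Then $\tau=\cosh L$ and $L\le\min\{\tau,\log2\tau\}$. If $\theta>1$, the sum in \eqref{eq:rho} is at most $2k\le2L\le2\sqrt{\tau L}$.

Suppose that $\theta\le1$. In the variable $y=2x-1$ the nodes are $\cos(r\pi/k)$, the roots of $(y^2-1)T_k'(y)/k$. This polynomial equals $\sinh\theta\sinh L$ at $y=\cosh\theta$, and its derivative has modulus at least $k$ at each node. Hence, for $1\le r\le k$,
\[
v_{k-r}\le\frac{\sinh\theta\,\sinh L}{k(1-\cos(r\pi/k))}\le\frac{2\theta\tau}{k\cdot2r^2/k^2}=\frac{\tau L}{r^2}.
\]
The sum in \eqref{eq:rho} is then at most $2+\sqrt{\tau L}\int_0^\infty\rho(u^{-2})\,du=2+4\sqrt{2\tau L}$.

In both cases $\tau\le2d+1+\sqrt{32\tau\log2\tau}$. This implies first that $\tau=O(d)$, and then that $\tau\le2d+O(\sqrt{d\log2d})$. \qed

\section{Applications to Interlacing Families}

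\begin{definition}
An \emph{interlacing family} is a rooted tree of depth $m$ with a polynomial $f_u$ at each node $u$. Each $f_u$ has degree $n$, a positive leading coefficient, and roots $\lambda_1(u)\ge\dots\ge\lambda_n(u)\ge0$. The children of an internal node $u$ have a common interlacing, and their sum is $f_u$. A \emph{query of order $k$} at any node $u$ returns the coefficients of $x^n,\dots,x^{n-k}$ in $f_u$.
\end{definition}

We write $\emptyset$ for the top node, $D$ for the largest number of children, and $s=\min(m,n)$. Real arithmetic has unit cost in this section. A common interlacer of the children also interlaces their sum, so each child $v$ of $u$ satisfies
\begin{equation}\label{eq:inter}
\lambda_{i+1}(v)\le\lambda_i(u),\qquad\lambda_{i+1}(u)\le\lambda_i(v).
\end{equation}

\begin{theorem}\label{thm:round}
Let $0<\eps\le1/2$ and $\ell=\log(2mn/\eps)$. A leaf $u$ with $\lambda_1(u)\le(1+\eps)\lambda_1(\emptyset)$ can be found
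\begin{itemize}
\item[(a)] deterministically, with $O(mD)$ queries of order $O(s^{1/4}\ell/\sqrt\eps)$;
\item[(b)] for any $C\ell/\sqrt\eps\le k\le n$, by a Las Vegas algorithm whose expected number of queries of order $k$ is $O(k^2mD)\exp\big(O(s\ell^4/(\eps^2k^4))\big)$.
\end{itemize}
Both algorithms use $\poly(m,n,1/\eps)$ further operations per query.
\end{theorem}

\begin{theorem}\label{thm:query}
Let $K=k+1$ and $s\ge24000K^4$. Consider the task of finding a leaf $u$ with $\lambda_1(u)<\frac54\lambda_1(\emptyset)$ by queries of order $k$, in families with $D=2$, depth $m$ and degree $n$. In the worst case,
\begin{itemize}
\item[(a)] a deterministic algorithm needs at least $2^{J-1}$ queries, where $J=\lfloor s/(48K^2)\rfloor$;
\item[(b)] a randomized algorithm making $q$ queries succeeds with probability at most $24K^2(q+1)2^{-M}$, where $M=\lfloor s/(12000K^4)\rfloor$.
\end{itemize}
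\end{theorem}

Taking $k$ near $s^{1/4}$ in parts (a), and near $s^{1/5}$ in parts (b), gives the following. The tilde hides powers of $\log(mn)$.

\begin{corollary}
Fix $D\ge2$ and $\eps<1/4$, and let a query of order $k$ cost between $2^k$ and $(mn)^{O(k)}$. Then $(1+\eps)$-approximate rounding has deterministic complexity $2^{\tilde\Theta(s^{1/4})}$ and randomized complexity $2^{\tilde\Theta(s^{1/5})}$.
\end{corollary}

The upper bounds apply in particular to the oracles of \cite[Section 4]{AOSS18} for the Kadison--Singer and strongly Rayleigh families.

\subsection{Proof of Theorem \ref{thm:round}: Faster Rounding}

If $\lambda_1(\emptyset)=0$, every leaf works. Otherwise, the scan of Section~\ref{sec:alg} with the Chebyshev test of order $C\ell/\sqrt\eps$ lets us rescale so that $\lambda_1(\emptyset)\le1\le(1+O(\eps))\lambda_1(\emptyset)$. It then suffices to find a leaf with $\lambda_1\le1+O(\eps)$. Put $G_u=f_u'/f_u$.

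\begin{lemma}\label{lem:eval}
Let $\Delta\le1/2$ and $z\in[1,4]$. One query at $u$ of order $k\ge C\Delta^{-1/2}\log(2mn/\Delta)$ yields
\begin{itemize}
\item[(i)] a \emph{test at $z$}, which accepts if $\lambda_1(u)\le z$ and rejects if $\lambda_1(u)>z+\Delta$;
\item[(ii)] the values $G_u(z)$ and $\log f_u(z)$ to within $1/(200m)$, provided that $\lambda_1(u)\le z-\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $T_k^*(1+\Delta/4)\ge800mn/\Delta$, so Fact~\ref{fact:test} gives (i). For (ii), let $b=z-\Delta$. The expression $\big(1-T_k^*(t/b)/T_k^*(z/b)\big)/(z-t)$ is a polynomial in $t$ of degree $k-1$. On $[0,b]$ it is within $1/(800mn)$ of $1/(z-t)$. Integrating it approximates $\log(z-t)$ to within $1/(200mn)$. Sum these polynomials over the roots. (If $k\ge n$, the query returns all of $f_u$, and so all power sums.)
\end{proof}

\begin{lemma}\label{lem:child}
Let $u$ be an internal node and $\lambda_1(u)<x<y$. Let $\mathcal G$ be the set of its children with $\lambda_1<x$, and let $\mathcal L\supseteq\mathcal G$ be a set of children with $\lambda_1<y$. Then $\mathcal G\neq\varnothing$ and
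\[ \sum_{v\in\mathcal G}f_v(x)\ge\frac{f_u(x)}{f_u(y)}\sum_{v\in\mathcal L}f_v(y). \]
Moreover, some $v\in\mathcal G$ has $G_v(x)\le G_u(x)$.
\end{lemma}

\begin{proof}
By \eqref{eq:inter}, every child has $\lambda_2(v)<x$. So $f_v(x)\le0$ for $v\notin\mathcal G$, and hence $\mathcal G\ne\varnothing$. Let $R=f_u(x)/f_u(y)$. We claim that $f_v(x)\le Rf_v(y)$ for $v\notin\mathcal G$. This is clear if $f_v(y)\ge0$. Otherwise $\lambda_1(v)>y$, and
\[
\frac{f_v(x)}{f_v(y)}\ge\prod_{i=2}^n\frac{x-\lambda_i(v)}{y-\lambda_i(v)}\ge\prod_{i=1}^{n-1}\frac{x-\lambda_i(u)}{y-\lambda_i(u)}\ge R,
\]
which proves the claim. The sum of $f_v(x)-Rf_v(y)$ over all children is zero, so its sum over $\mathcal L$ is nonnegative. Dropping the terms $f_v(x)\le0$ for $v\in\mathcal L\setminus\mathcal G$ gives the inequality. For the last statement, take $\mathcal L=\mathcal G$ and let $y$ decrease to $x$.
\end{proof}

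Our potential is
\[
H_u(z)=G_u(z)-G_\emptyset(z)+\frac{s}{z-1},\qquad z>\max\{1,\lambda_1(u)\}.
\]
By \eqref{eq:inter}, $\lambda_i(\emptyset)\le\lambda_{i-s}(u)$ for $i>s$. Pair $\lambda_i(\emptyset)$ with $\lambda_{i-s}(u)$ for $i>s$, and with one of the $s$ poles at $1$ for $i\le s$. This writes $H_u$ as a sum of terms
\begin{equation}\label{eq:terms}
\frac1{z-a}\qquad\text{and}\qquad\frac1{z-a}-\frac1{z-a'}\quad\text{with }a'\le\min\{a,1\},
\end{equation}
in which each root of $f_u$ occurs as an $a$. In particular, $H_u$ is nonnegative and nonincreasing.

\begin{proof}[Proof of (a)]
Let $\Delta=\eps/(20\sqrt s)$. We maintain a node $u$ and a point $x\ge1+\eps$ with $\lambda_1(u)\le x-\Delta$, starting from $\emptyset$ and $1+\eps$. The quantity $\Psi=x+(\eps^2/s)H_u(x)$ is at least $x$, and initially equals $1+2\eps$.

Estimate the drop $H_u(x)-H_u(x+\Delta)$ by Lemma~\ref{lem:eval}. The error is at most $1/50\le s\Delta/(2\eps^2)$. If the estimate is at least $3s\Delta/(2\eps^2)$, increase $x$ by $\Delta$. This does not increase $\Psi$.

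Otherwise the drop is at most $2s\Delta/\eps^2$. The term of \eqref{eq:terms} with $a=\lambda_1(u)$ alone drops by at least $\Delta/(x+\Delta-a)^2-\Delta/\eps^2$. Hence $x+\Delta-a\ge\eps/\sqrt{3s}$, and so $\lambda_1(u)\le x-10\Delta$. Lemma~\ref{lem:child} gives a child $v$ with $\lambda_1(v)<x$ and $G_v(x)\le G_u(x)$. By \eqref{eq:inter},
\[ \frac1{x-\lambda_1(v)}\le G_v(x)-\sum_{i\ge3}\frac1{x-\lambda_i(u)}\le\frac2{10\Delta}. \]
So $v$ passes the test at $x-2\Delta$. Among the children that pass this test, move to the one with the smallest estimate of $H(x)$. This keeps the invariant and increases $\Psi$ by at most $\eps/m$.

Thus $x\le1+3\eps$ throughout. We reach a leaf after $O(\sqrt s)$ increases of $x$ and at most $m$ descents.
\end{proof}

\begin{proof}[Proof of (b)]
Take $\Delta=\Theta(\ell^2/k^2)$ large enough for Lemma~\ref{lem:eval}. The hypothesis on $k$ allows $\Delta\le\eps$. Put
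\[ x_j=1+\eps+2j\Delta,\qquad h_j=s/\eps-js\Delta/\eps^2 . \]
Phase $j$ begins at a node $u$ with $\lambda_1(u)\le x_j-\Delta$ and $H_u(x_j)\le h_j$. Phase $0$ begins at $\emptyset$. As $H\ge0$, only phases $j\le\eps/\Delta$ occur.

Write $x=x_j$ and $y=x_{j+1}$. Call a node \emph{good} if $\lambda_1<x$, and \emph{live} if it passes the test at $x$. Good nodes are live, and live nodes have $\lambda_1\le y-\Delta$. Walk down from $u$, choosing among the live children $v$ with probabilities proportional to $f_v(y)$. At each node $v$ of the walk, including $u$, apply the first rule that fits.
\begin{itemize}
\item If $v$ is a leaf, output it. It has $\lambda_1(v)\le x+\Delta\le1+4\eps$.
\item If the estimate of $H_v(y)$ is at most $h_{j+1}-1$, begin phase $j+1$ at $v$.
\item If $v$ has no live child, restart the walk from $u$.
\end{itemize}
We bound from below the probability that a walk stops by one of the first two rules. We may assume that it does not stop at $u$. We may also assume exact transition probabilities, since the estimates of Lemma~\ref{lem:eval} change the probability of each path by a factor of at most $e$.

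For good $v$ let $Z_v=\exp(-\int_x^yH_v)$, which is $f_v(x)/f_v(y)$ times a constant independent of $v$. Set $Z$ to zero from the first visit to a node that is not good. By Lemma~\ref{lem:child}, $Z$ is a submartingale, and the third rule never applies at a good node. Initially, $Z_u\ge e^{-2\Delta h_j}$.

Suppose that the walk stops at a good node $v$ with parent $v'$. It did not stop at $v'$, so $H_{v'}(y)\ge h_{j+1}-2$. By \eqref{eq:inter},
\[ G_v(y)\ge G_{v'}(y)-\frac1{y-\lambda_1(v')}\ge G_{v'}(y)-\frac1\Delta . \]
Hence $Z_v\le e^{-2\Delta H_v(y)}\le e^{-2\Delta h_{j+1}+6}$. By optional stopping, the walk succeeds with probability at least
\[ e^{-2\Delta(h_j-h_{j+1})-6}=e^{-2s\Delta^2/\eps^2-6}. \]
Each walk makes $O(mD)$ queries, and there are $O(k^2)$ phases.
\end{proof}

\subsection{Proof of Theorem \ref{thm:query}: Matching Lower Bounds}

We construct monic polynomials $g_u$ on the tree $\{\pm1\}^{\le m}$, each the average of its two children, with all roots at least $-3$. The family is $f_u(x)=2^{m-|u|}g_u(x-3)$. Start with $g_\emptyset=x^{n-1}(x-1)$ and \emph{mark} the root $1$. Unless a path guesses a secret, it will push the marked root up to at least $2$. Its leaf then has $\lambda_1\ge5$, whereas $\lambda_1(\emptyset)=4$.

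We prove (b) first. Let $\delta=1/(24K^2)$ and $c=\delta^2/(10M)$. Each path is divided into rounds. A round that begins with marked root $\beta\in[1,2)$ uses the polynomial
\[ W(x)=T_K^*\big(1+2(x-\beta-\delta)\big). \]
Its roots are $y_i=\beta+\delta-\frac12\sin^2\frac{(2i-1)\pi}{4K}$ for $1\le i\le K$, and they satisfy $\frac12\le y_i\le\beta+\delta-3\delta i^2$.

\paragraph{Offers.}
The round first tries to create $M$ copies of each $y_i$, in a fixed order. Let $b$ be the current marked root and $y=y_i$ the next target. The two children replace the factor $x(x-b)$ by
\[
(x-y)(x-b')\quad\text{(accept)},\qquad(x-y')(x-b-c)\quad\text{(refuse)},
\]
where
\[
b'=b+c-\frac{2c(b+c)}{b+c-y},\qquad y'=y-\frac{2y(b-y)}{b+c-y}.
\]
The marked root becomes $b'$ or $b+c$, respectively. After a refusal the same target is offered again, except that the round ends if the marked root has reached $\beta+\delta$.

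The average of the two quadratics is monic and agrees with $x(x-b)$ at $y$ and at $b+c$, so it equals $x(x-b)$. As long as $b\ge\beta-\delta$, we have $b-y_i\ge\delta i^2$, and an acceptance lowers $b$ by at most $6c/(\delta i^2)$. The total over a round is at most $\pi^2cM/\delta<\delta$. So the marked root never falls below $\beta-\delta$. It follows that $-3\le y'\le y\le b'\le b+c$, and the children have a common interlacing. A round has at most $2\delta/c=480MK^2$ refusals, and so at most $481MK^2$ offers.

\paragraph{Hidden Steps.}
Once all targets are accepted, $W^M$ divides the polynomial. Round number $r$ has a secret $\sigma^{(r)}\in\{\pm1\}^M$. In the $i$-th of the next $M$ steps, the child labelled $e\in\{\pm1\}$ replaces the $i$-th copy of $W$ by $W+e\sigma^{(r)}_i$. For $|w|\le1$, the polynomial $W+w$ has all roots in $[\beta+\delta-\frac12,\beta+\delta]$ and is interlaced by $W'$. So these children also have a common interlacing.

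If the $M$ labels spell the secret, the path \emph{escapes}. Otherwise the polynomial has a factor $W-1$. We then mark its root $\beta+\delta$ and end the round. After an escape, or after a round that ends with marked root at least $2$, all further descendants keep the same polynomial.

Each round without an escape raises the marked root by at least $\delta$. So there are at most $24K^2$ rounds and at most $24K^2\cdot482MK^2<s$ steps. Hence the depth $m$ and the $n-1$ initial zero roots suffice. Every leaf that has not escaped has a root at least $2$.

\paragraph{Indistinguishability.}
Along a path with no escape, the division into rounds, the marked roots and the offers do not depend on the secrets. An offer multiplies $g_u$ by a rational function that does not depend on them either. A hidden step multiplies $g_u$ by $1+O(x^{-k-1})$. So a query of order $k$ at a node that has not escaped returns a \emph{default answer}, which depends only on the node.

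Choose the secrets independently and uniformly. Fix the coins of the algorithm and run it on the default answers. This determines at most $q$ queried nodes and an output, and each of these has escaped with probability at most $24K^22^{-M}$. If none has, the actual run is the same and its output fails. This proves (b).

For (a), use the same offers with $M=1$, but spread the hidden part of each round over $J$ steps. The secret of round $r$ is now a set $A_r\subseteq\{\pm1\}^J$ of size $2^{J-1}$, and a path escapes if its $J$ labels lie in $A_r$. After a prefix of these labels, the factor $W$ has become $W+w$, where $w$ is the average of $2\cdot\mathbf 1_{A_r}-1$ over all completions of the prefix. There are at most $24K^2(481K^2+J)<s$ steps, and the properties above still hold. Run a deterministic algorithm with fewer than $2^{J-1}$ queries on the default answers. Its queries and output contain at most $2^{J-1}$ strings for each round $r$, and we choose $A_r$ to avoid them. The actual run is then the same, and its output fails. \qed

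\begin{thebibliography}{ABDR23}\small
\bibitem[ABDR23]{ABDR23} J. Acevedo, G. Blekherman, S. Debus, C. Riener. The wonderful geometry of the Vandermonde map. arXiv:2303.09512.
\bibitem[AOSS18]{AOSS18} N. Anari, S. Oveis Gharan, A. Saberi, N. Srivastava. Approximating the largest root and applications to interlacing families. SODA 2018. arXiv:1704.03892.
\bibitem[Arn86]{Arn86} V. I. Arnol'd. Hyperbolic polynomials and Vandermonde mappings. \emph{Funct. Anal. Appl.} 20, 1986.
\bibitem[AV94]{AV94} D. Aldous, U. Vazirani. ``Go with the winners'' algorithms. FOCS 1994.
\bibitem[BSS12]{BSS12} J. Batson, D. Spielman, N. Srivastava. Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.} 41, 2012.
\bibitem[EJ26]{EJ26} E. Ezeunala, H. Jiang. Kadison--Singer in deterministic polynomial time. arXiv:2609.17266.
\bibitem[HL64]{HL64} P. Hoel, A. Levine. Optimal spacing and weighting in polynomial prediction. \emph{Ann. Math. Statist.} 35, 1964.
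\bibitem[JSS26]{JSS26} A. Jadbabaie, A. Saberi, S. Sra. Kadison--Singer partitions and Bilu--Linial graph signings in polynomial time. arXiv:2609.23855.
\bibitem[Kat26]{Kat26} T. Kathuria. A walk from free probability to matrix discrepancy II: Weaver's problem and the Kadison--Singer conjecture. arXiv:2609.18913.
\bibitem[Kos89]{Kos89} V. Kostov. On the geometric properties of Vandermonde's mapping and on the problem of moments. \emph{Proc. Roy. Soc. Edinburgh A} 112, 1989.
\bibitem[MSS15a]{MSS15a} A. Marcus, D. Spielman, N. Srivastava. Interlacing families I: Bipartite Ramanujan graphs of all degrees. \emph{Ann. of Math.} 182, 2015.
\bibitem[MSS15b]{MSS15b} A. Marcus, D. Spielman, N. Srivastava. Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem. \emph{Ann. of Math.} 182, 2015.
\bibitem[MSS22]{MSS22} A. Marcus, D. Spielman, N. Srivastava. Finite free convolutions of polynomials. \emph{Probab. Theory Related Fields} 182, 2022.
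\bibitem[PZ14]{PZ14} F. Pakovich, A. Zvonkin. Minimum degree of the difference of two polynomials over $\mathbb Q$, and weighted plane trees. \emph{Selecta Math.} 20, 2014.
\bibitem[RS02]{RS02} Q. I. Rahman, G. Schmeisser. \emph{Analytic Theory of Polynomials}. Oxford University Press, 2002.
\bibitem[SY26]{SY26} Z. Song, S. Yue. Polynomial time algorithms for the Kadison--Singer problem. arXiv:2609.19794.
\bibitem[Wal22]{Wal22} J. L. Walsh. On the location of the roots of certain types of polynomials. \emph{Trans. Amer. Math. Soc.} 24, 1922.
\bibitem[Xu26]{Xu26} Z. Xu. A deterministic polynomial-time algorithm for the Bilu--Linial signing problem on bipartite graphs. arXiv:2610.09972.
\end{thebibliography}

\appendix
\section{Proofs of Preliminary Facts}\label{app}

\begin{proof}[Proof of Fact \ref{fact:sign}]
Suppose that $N$ has exactly $r$ sign changes, and let $g$ be a monic polynomial of degree $r$ with one root at each. For a measure, place these roots strictly between atoms. Then $\int Ng$ is nonzero and has the last sign of $N$, so $r\ge j$. If $r=j$, then $\int Ng=\int Nt^j$. If $r>j$, there are alternating sequences of length $j+1$ ending with either sign.
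\end{proof}

\begin{proof}[Proof of Fact \ref{fact:smooth}]
We use two classical theorems. By Walsh's theorem, $p\boxplus r$ is real-rooted whenever $p$ and $r$ are \cite{Wal22,MSS22}. By the Hermite--Kakeya--Obreschkoff theorem \cite[Section 6.3]{RS02}, the roots of two monic real-rooted polynomials of degree $n$ weakly alternate if and only if all their affine combinations are real-rooted.

The map $r\mapsto p\boxplus r$ is linear, so it preserves alternation. It adds a constant to the sum of the roots, so it also preserves which of the two polynomials lies to the right. It commutes with translations and sends $(x-a)^n$ to $p(x-a)$. As $r(x)$ and $r(x-\kappa)$ alternate, we get $\tilde\mu_i+\kappa\le\tilde\mu_{i+1}$. Moving one root of a polynomial to the right gives a polynomial that alternates with it, so every root of $p\boxplus r$ is nondecreasing in the roots of $r$. Comparing $r$ with $(x-\kappa)^n$ and $(x-n\kappa)^n$ gives the remaining bounds.
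\end{proof}

\end{document}
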